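# The exact strength of single fixed points of normal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund proved that, over $\mathsf{ACA}_0$, the statement "every normal dilator has a well-founded fixed point" is equivalent to $\Pi^1_1$-induction. He left open whether the base theory can be weakened. We characterize the statement exactly over $\mathsf{RCA}_0$, by an equivalence that specializes to Freund's under arithmetical comprehension. Its first-order part is $\mathsf I\Sigma_3$, so the original equivalence fails over $\mathsf{RCA}_0$ and $\mathsf{WKL}_0$. For a suitable normal form of $\Pi^1_1$-induction, however, the equivalence holds over a base theory strictly weaker than $\mathsf{ACA}_0$. We also obtain a computable dilator whose well-ordering principle lies strictly between $\mathsf{RCA}_0$ and $\mathsf{ACA}_0$ on $\omega$-models.

## 1. Introduction

### Previous results

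Let $\mathsf{FP}$ state that every coded normal dilator $T$ has a well-founded fixed point, that is, a well-order $X$ with an embedding $T(X)\to X$. The definitions are those of [2].

**Theorem (Freund [2, Theorem 4.10]).** *Over $\mathsf{ACA}_0$, $\mathsf{FP}$ is equivalent to $\Pi^1_1$-induction along $\mathbb N$.*

The introduction of [2] leaves open whether the base theory can be weakened. For the companion theorem of Freund and Rathjen on derivatives [6] it can, because the existence of derivatives implies arithmetical comprehension [3]. This route is closed for $\mathsf{FP}$. The proof in [2] derives $\mathsf{FP}$ in $\mathsf{RCA}_0$ from the following principle, which holds in every $\omega$-model.

> $\mathsf{WOI}$: for every sequence $(X_n)$ of linear orders, induction holds for the formula "$X_n$ is a well-order".

To my knowledge these are the best previous results on $\mathsf{FP}$. Freund later lifted his theorem to the next type level, again over $\mathsf{ACA}_0$ [4].

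Work below $\mathsf{ACA}_0$ has concerned individual well-ordering principles. Uftring characterized $\Pi^0_2$-induction by such a principle [15]. Freund and Uftring showed that $\mathsf{WKL}_0$ is conservative over $\mathsf{RCA}_0$ for them [7]. Buriola, Cozzi, Dammrau and Freund compute their proof-theoretic ordinals over $\mathsf{RCA}_0$ under suitable hypotheses [1]. Freund proved a dichotomy for dilators on $\omega$-models [5]. That paper records Uftring's question whether there are non-trivial dilators between $\mathsf{RCA}_0$ and $\mathsf{ACA}_0$.

### New results

A sequence $(e_s)$ of finite partial functions *converges on* $L\subseteq\mathbb N$ if for every $k$ there is $u$ such that all $e_s$ with $s\ge u$ are defined and agree on $L\cap[0,k)$. A sequence of finite sequences *converges* if it converges on $\mathbb N$. The limit need not exist as a set.

A *limit branch* of a tree $T\subseteq\mathbb N^{<\omega}$ is a convergent sequence of nodes of $T$. A *limit embedding* of a linear order $X$ into a linear order $Y$ is a sequence of finite partial embeddings from $X$ to $Y$ that converges on $X$. We write $X\preceq Y$ if one exists. These are the $\Delta^0_2$ versions of branches and embeddings. Consider the following two statements.

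> $\mathsf{LI}$: for every sequence $(T_n)$ of trees, induction holds for the formula "$T_n$ has no limit branch".
>
> $\mathsf{SC}$: there is no well-order $X$ with $\mathbb Q\preceq X$ ("well-orders are $\Delta^0_2$-scattered").

**Theorem A.** *$\mathsf{RCA}_0$ proves*
$$\mathsf{FP}\ \longleftrightarrow\ \mathsf I\Sigma^0_3\wedge(\mathsf{SC}\to\mathsf{LI}).$$
*Moreover, $\mathsf{FP}$ and $\mathsf{LI}$ are equivalent over $\mathsf{RCA}_0+\mathsf{SC}$.*

In $\mathsf{ACA}_0$ limits exist. So $\mathsf{SC}$ holds there, as does $\mathsf I\Sigma^0_3$, and $\mathsf{LI}$ is equivalent to $\Pi^1_1$-induction by the Kleene normal form theorem. Thus Theorem A contains Freund's theorem.

The next theorem settles the question about the base theory. Write $\mathsf I\Sigma^0_{<\omega}$ for the scheme of arithmetical induction.

**Theorem B.**

1. *$\mathsf{RCA}_0+\mathsf{FP}$ and $\mathsf{WKL}_0+\mathsf{FP}$ prove the same $\Pi^1_1$-sentences as $\mathsf{RCA}_0+\mathsf I\Sigma^0_3$. Their first-order part is $\mathsf I\Sigma_3$. In particular, neither proves $\Pi^1_1$-induction or $\mathsf{LI}$.*
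2. *$\mathsf{RCA}_0+\mathsf I\Sigma^0_{<\omega}+\mathsf{FP}$ does not even prove $\mathsf{WOI}$.*
3. *$\mathsf{RCA}_0+\mathsf I\Sigma^0_{<\omega}+\neg\mathsf{ACA}_0$ does not prove $\mathsf{FP}$. Hence $\mathsf{SC}$ cannot be replaced by $\mathsf{ACA}_0$ in the displayed equivalence.*

Finally, $\mathsf{RCA}_0+\mathsf{SC}$ is strictly weaker than $\mathsf{ACA}_0$. Present $\mathbb Q$ as a computable order with field $\mathbb N$. Let $Q(X)$ be the Kleene–Brouwer order on the sequences $\langle x_0,\dots,x_{l-1}\rangle$ for which $i\mapsto x_i$ is a partial embedding from $\mathbb Q$ to $X$. This is a variant of the functor $D_L$ of [5] for $L=\mathbb Q$.

**Theorem C.** *Over $\mathsf{RCA}_0$, the statement "$Q$ is a dilator" is equivalent to $\mathsf I\Sigma^0_2\wedge\mathsf{SC}$. It is provable in $\mathsf{ACA}_0$, fails in the $\omega$-model of computable sets, and holds in an $\omega$-model of $\mathsf{RCA}_0$ that omits $\emptyset'$.*

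This answers Uftring's question positively. That principles of this kind fail in some $\omega$-model is known from [5], where key ideas are credited to Aguilera and Pakhomov. The separation from $\mathsf{ACA}_0$ is the new part.

## 2. Preliminaries

Fields of orders are subsets of $\mathbb N$, and "descending" means strictly descending. Products $X\times Y$ and powers $X^n$ are ordered lexicographically, with the first coordinate most significant. In the Kleene–Brouwer (KB) order, a sequence lies below its proper initial segments, and other pairs are compared at their first difference.

$\mathsf{RCA}_0$ proves that weakly descending sequences in well-orders are eventually constant. Hence sums of well-orders along well-orders are well-orders. It also proves that every linear order embeds into every nonempty dense order without endpoints.

The scheme $\mathsf I\Sigma^0_n$ is equivalent to $\mathsf I\Pi^0_n$ and to the least number principles for $\Sigma^0_n$- and $\Pi^0_n$-formulas, and it implies $\mathsf B\Sigma^0_n$. See [10, 13].

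### Limits

An embedding yields a limit embedding by restriction. The relation $\preceq$ is transitive, provably in $\mathsf{RCA}_0$. Indeed, if $(e_s)$ and $(e'_s)$ witness $X\preceq Y$ and $Y\preceq Z$, then the partial compositions $e'_s\circ e_s$ converge on $X$, since $e_s$ eventually maps $X\cap[0,k)$ onto a fixed finite set.

**Lemma 2.1** ($\mathsf{RCA}_0+\mathsf I\Sigma^0_2$). *Every infinite KB-descending sequence $(t_s)$ of finite sequences over a well-order converges.*

*Proof.* We show by $\Sigma^0_2$-induction on $k$ that there is $u$ such that all $t_s$ with $s\ge u$ share an initial segment of length $k$. This is trivial for $k=0$. Suppose $u$ works for $k$. The common initial segment is the KB-largest of its extensions, so $t_s$ has length greater than $k$ for $s>u$. The sequence $(t_s(k))_{s>u}$ is weakly descending and hence eventually constant. ∎

In $\mathsf{RCA}_0$, a $\Pi^0_2$-formula $\forall y\exists z\,\theta(\bar n,y,z)$ is equivalent to "$A_{\bar n}$ is unbounded" for a suitable family of sets. Let $A_{\bar n}$ consist of $0$ and the codes of the sequences $\langle z_0,\dots,z_{l-1}\rangle$ in which each $z_y$ is the least witness for $y$.

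**Lemma 2.2** ($\mathsf{RCA}_0$). *For each $\Pi^0_3$-formula $\varphi(n)$ there is a sequence of trees such that $\varphi(n)$ holds iff $T_n$ has no limit branch. Under $\mathsf I\Sigma^0_2$ the same holds for $\Pi^0_4$-formulas. Consequently $\mathsf{LI}$ implies $\mathsf I\Sigma^0_4$.*

*Proof.* Write a $\Pi^0_3$-formula as "$A_{n,i}$ is bounded for all $i$". Let the nonempty nodes of $T_n$ be the sequences $\langle i,a_0,\dots,a_{l-1}\rangle$ with $a_0<\dots<a_{l-1}$ in $A_{n,i}$. An unbounded $A_{n,i}$ gives a branch. A limit branch gives arbitrarily long nodes with the same $i$, so that $A_{n,i}$ is unbounded.

Write the negation of a $\Pi^0_4$-formula as "there is $i$ such that $A_{n,i,j}$ is bounded for all $j$". Let the nonempty nodes of $T_n$ be the sequences $\langle i,b_0,\dots,b_{l-1}\rangle$ with $A_{n,i,j}\cap(b_j,l]=\emptyset$ for all $j<l$. Along a limit branch, $i$ stabilizes, and each $b_j$ stabilizes at a bound for $A_{n,i,j}$. Conversely, suppose that $A_{n,i,j}$ is bounded for all $j$. Then the nodes with $l=s$ and $b_j=\max(A_{n,i,j}\cap[0,s])$ converge, by $\mathsf B\Sigma^0_2$.

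By the first part $\mathsf{LI}$ implies $\mathsf I\Sigma^0_3$. The second part then gives $\mathsf I\Sigma^0_4$. ∎

### Dilators

A *coded prae-dilator* $D$ is a functor from finite orders to linear orders with natural finite supports [2, Definition 2.1]. We write $D(X)$ for its extension to a linear order $X$. The elements of $D(X)$ are the pairs $\langle a,\sigma\rangle$, where $a\subseteq X$ is finite and $\sigma\in D(|a|)$ has full support. We call $a$ the *support* of the pair, and $\sigma$ a *trace element* of arity $|\sigma|=|a|$. If $X$ is a suborder of $Y$, then $D(X)$ is a suborder of $D(Y)$.

$D$ is a *dilator* if it preserves well-orders. It is *normal* if it comes with natural embeddings $\mu:X\to D(X)$ such that $d<\mu(x)$ holds iff the support of $d$ lies in $X{\restriction}x=\{x':x'<x\}$.

A functor with supports that is given by a $\Delta^0_1$-description on all linear orders is uniformly isomorphic to the extension of its restriction to finite orders, provably in $\mathsf{RCA}_0$ [4, Section 2]. We identify the two.

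Most of our examples have the following form. $D(X)$ is a KB-ordered set of finite sequences over the ordered sum $\mathbb N+X$. Membership is decided from the positions and values of the $\mathbb N$-entries and the order relations among the $X$-entries. Embeddings act on the $X$-entries, and the support is the set of $X$-entries. This always defines a prae-dilator.

We use three known results, all provable in $\mathsf{RCA}_0$.

**Fact F** (Freund [2, Theorem 4.6, Propositions 4.8 and 4.9]). *For a normal prae-dilator $T$ there are a linear order $\operatorname{Fix}(T)$, which embeds into every fixed point of $T$, and an isomorphism $\xi_T:T(\operatorname{Fix}(T))\to\operatorname{Fix}(T)$. The order $\operatorname{Fix}(T)$ is the union of a sequence of initial segments $\emptyset=F_0\subseteq F_1\subseteq\cdots$, and $\xi_T$ maps $T(F_n)$ onto $F_{n+1}$.*

So $T$ has a well-founded fixed point iff every $F_n$ is a well-order.

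**Fact U** (Uftring [15, Theorem 5]). *If $X^n$ is a well-order for every well-order $X$ and every $n$, then $\mathsf I\Sigma^0_2$ holds.*

Uftring's theorem is stated for the ordinal power $X^\omega$. A descending sequence in that order stays in a copy of some $X^n$, which gives our formulation.

**Fact G** (Girard [8]; for $\mathsf{RCA}_0$ see [5, Proposition 2.7, Theorem 2.11, Lemma 2.12]). *Let $D$ be a dilator. Each trace element $\sigma$ has an associated permutation $\pi_\sigma$ of $\{0,\dots,|\sigma|-1\}$. Say that a tuple $x$ of length $|\sigma|$ "fits $\sigma$" if $x_i<x_j\Leftrightarrow\pi_\sigma(i)<\pi_\sigma(j)$ for all $i,j$. In that case write $\sigma(x)$ for $\langle\{x_0,\dots,x_{|\sigma|-1}\},\sigma\rangle$. Every element of $D(X)$ has a unique such expression.*

*There are a symmetric function $p$ and an irreflexive relation $\lhd$ on trace elements, both independent of $X$, with $p(\sigma,\tau)\le\min(|\sigma|,|\tau|)$ and $p(\sigma,\sigma)=|\sigma|$, such that:*

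- **(G1)** *For $p=p(\sigma,\tau)$, we have $\sigma(x)<\tau(y)$ iff either $x{\restriction}p<_{\rm lex}y{\restriction}p$, or $x{\restriction}p=y{\restriction}p$ and $\sigma\lhd\tau$.*
- **(G2)** *$p(\rho,\tau)\ge\min(p(\rho,\sigma),p(\sigma,\tau))$.*

In [5] it is assumed that $f\le g$ pointwise implies $D(f)\le D(g)$. For dilators in the sense of [2], this is automatic in $\mathsf{RCA}_0$. Suppose that $D(f)(\sigma)>D(g)(\sigma)$ with $f\le g:n\to m$. We may assume that $\sigma$ has full support. By changing the values of $f$ into those of $g$ one at a time, from the top down, we may also assume that $f$ and $g$ differ at a single argument $i$. In the well-order $i+\omega+(n-1-i)$, let $a_s$ consist of the $n-1$ outer points and the point $s$ of $\omega$. Then $(\langle a_s,\sigma\rangle)_s$ is descending, a contradiction.

## 3. From fixed points to induction

The first lemma isolates the construction of [2, Section 3] and carries it out in $\mathsf{RCA}_0$.

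**Lemma 3.1** ($\mathsf{RCA}_0+\mathsf{FP}$). *Consider sequences of dilators $D_n$, linear orders $Y_n$ and embeddings $e_n:Y_{n+1}\to D_n(Y_n)$. If $Y_0$ is a well-order, then so is every $Y_n$.*

*Proof.* Let $D_{-1}$ and $D_\infty$ be constant with value $\{\star\}$, and put
$$T(X)=Y_0+\{\top\}+\sum_{x\in X}\ \sum_{n\in\{-1\}\cup\mathbb N\cup\{\infty\}}D_n(X{\restriction}x).$$
Elements of $Y_0+\{\top\}$ have empty support and are fixed by embeddings. An embedding $f$ sends $(x,n,d)$ to $(f(x),n,D_n(f{\restriction}x)(d))$. The support of $(x,n,d)$ is $\{x\}\cup\operatorname{supp}(d)$.

This is a prae-dilator. It is a dilator because well-ordered sums of well-orders are well-orders. It is normal via $\mu(x)=(x,-1,\star)$, since this is the least element with first coordinate $x$, and the first coordinate is the maximum of the support.

By $\mathsf{FP}$, take a well-order $X$ and an embedding $\xi:T(X)\to X$. Put $x_0=\xi(\top)$ and $x_{n+1}=\xi(x_n,\infty,\star)$. We want embeddings $J_n:Y_n\to X{\restriction}x_n$ with
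$$J_0(y)=\xi(y),\qquad J_{n+1}(y)=\xi\big(x_n,n,D_n(J_n)(e_n(y))\big).\tag{1}$$

To obtain them in $\mathsf{RCA}_0$, fix $N$ and a finite set $A\subseteq Y_N$. Put $A_N=A$. For $n<N$, let $A_n\subseteq Y_n$ be the union of the supports of the $e_n(y)$ with $y\in A_{n+1}$. Then (1) defines finite functions $J^A_n$ on $A_n$, by primitive recursion on $n\le N$.

By $\Delta^0_1$-induction, each $J^A_n$ is an embedding into $X{\restriction}x_n$, and $J^A_n\subseteq J^B_n$ whenever $A\subseteq B$. Hence $y\mapsto J_N^{\{y\}}(y)$ embeds $Y_N$ into $X$. ∎

**Proposition 3.2** ($\mathsf{RCA}_0$). *$\mathsf{FP}$ implies $\mathsf I\Sigma^0_3$.*

*Proof.* For a well-order $W$, apply Lemma 3.1 with $Y_n=W^n$ and $D_n(X)=W\times X$. By Fact U we obtain $\mathsf I\Sigma^0_2$, so Lemma 2.1 is available.

Now let $\varphi$ be a $\Pi^0_3$-formula with $\varphi(0)$ and $\forall n(\varphi(n)\to\varphi(n+1))$. Write $\varphi(n)$ as "$A_{n,i}$ is bounded for all $i$", where $0\in A_{n,i}$. Define
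$$Y_n=\{(i,s):s\in A_{n,i}\},\qquad (i,s)<(j,t)\iff i<j\ \text{ or }\ (i=j\text{ and }s>t).$$
Then $Y_n$ is a well-order iff $\varphi(n)$ holds.

Put $c_n(j,s)=\max(A_{n,j}\cap[0,s])$. Let $D_n(X)$ be the KB order on the sequences
$$\langle\, i,\ x_0,\ c_n(0,s),\ x_1,\ c_n(1,s),\ \dots,\ x_{s-1},\ c_n(s-1,s)\,\rangle\tag{2}$$
with $(i,s)\in Y_{n+1}$ and arbitrary $x_0,\dots,x_{s-1}\in X$.

*Each $D_n$ is a dilator.* Suppose that $X$ is a well-order and that $D_n(X)$ has a descending sequence. This sequence converges by Lemma 2.1. Along it, $i$ is eventually constant and $s$ tends to infinity. So some $A_{n+1,i}$ is unbounded, and $\varphi(n+1)$ fails. Also, for each $j$, the entry $c_n(j,s)$ is eventually constant while $s$ tends to infinity. So every $A_{n,j}$ is bounded, and $\varphi(n)$ holds. This contradicts the assumption on $\varphi$.

*$Y_{n+1}$ embeds into $D_n(Y_n)$.* Let $e_n(i,s)$ be the sequence (2) with $x_j=(j,c_n(j,s))\in Y_n$. Comparisons between pairs with different $i$ are clearly preserved. Consider $(i,s)<(i,t)$, so that $s>t$. If $c_n(j,s)=c_n(j,t)$ for all $j<t$, then $e_n(i,s)$ properly extends $e_n(i,t)$. Otherwise take the least $j<t$ with $c_n(j,s)>c_n(j,t)$. The two sequences first differ at $x_j$, and $(j,c_n(j,s))<(j,c_n(j,t))$ holds in $Y_n$. In both cases $e_n(i,s)<e_n(i,t)$.

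Lemma 3.1 now gives $\forall n\,\varphi(n)$. ∎

For a tree $T$, let $T^+$ be the KB order on the tree
$$\{\langle 3t(i)+b(i):i<l\rangle\ :\ t\in T\text{ has length }l\text{ and }b\in\{0,1,2\}^l\}.$$
A limit branch of $T^+$ yields one of $T$, by dividing all entries by $3$ and rounding down.

**Lemma 3.3** ($\mathsf{RCA}_0+\mathsf I\Sigma^0_2$). *If $T$ has no limit branch, then $T^+$ is a well-order. If $T$ has a limit branch, then $\mathbb Q\preceq T^+$.*

*Proof.* The first claim follows from Lemma 2.1. For the second, let $(t_s)$ be a limit branch. Define $e_s(b)=\langle 3t_s(i)+b(i):i<|b|\rangle$ for the ternary strings $b$ with $|b|\le|t_s|$. This is a limit embedding of the KB order on $\{0,1,2\}^{<\omega}$ into $T^+$. The strings $w1$ with $w\in\{0,2\}^{<\omega}$ form a dense suborder without endpoints, into which $\mathbb Q$ embeds. ∎

**Proposition 3.4** ($\mathsf{RCA}_0$). *$\mathsf{FP}$ and $\mathsf{SC}$ together imply $\mathsf{LI}$.*

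*Proof.* We have $\mathsf I\Sigma^0_2$ by Proposition 3.2. Suppose that the formula "$T_n$ has no limit branch" holds at $0$ and is preserved from $n$ to $n+1$. Put $Y_n=T_n^+$. Then $Y_0$ is a well-order.

We use Normann's construction, as in [2, Section 3]. Let $D_n(X)$ be the KB order on the sequences $\langle u_0,a_0,\dots,u_{l-1},a_{l-1}\rangle$ such that

- $\langle a_0,\dots,a_{l-1}\rangle\in Y_{n+1}$,
- $i\mapsto u_i$ embeds $Y_n\cap[0,l)$ into $X$, and
- $u_i=0\in\mathbb N$ for $i\notin Y_n$.

Taking $u_i=i$ for $i\in Y_n$ gives an embedding $Y_{n+1}\to D_n(Y_n)$.

Suppose that $X$ is a well-order and that $D_n(X)$ has a descending sequence. This sequence converges. Its $a$-entries yield a limit branch of $T_{n+1}$, and its $u$-entries show $Y_n\preceq X$. By our assumption on the trees, $T_n$ has a limit branch as well. So $\mathbb Q\preceq Y_n\preceq X$, contradicting $\mathsf{SC}$.

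Thus every $D_n$ is a dilator, and Lemma 3.1 shows that every $Y_n$ is a well-order. By $\mathsf{SC}$ and Lemma 3.3, no $T_n$ has a limit branch. ∎

## 4. From induction to fixed points

Let $D$ be a dilator. For $d=\sigma(x)$ and $e=\tau(y)$ in $D(X)$, define
$$k(d,e)=\max\{k\le p(\sigma,\tau):x{\restriction}k=y{\restriction}k\}.$$
This function is symmetric and is unchanged when $X$ is enlarged. We have $k(d,e)\le k(d,d)=|\sigma|$, and (G2) gives
$$k(d,f)\ge\min(k(d,e),k(e,f)).\tag{3}$$

Call a sequence $(d_s)$ in $D(X)$ *deep* if $k(d_s,d_{s+1})\to\infty$. A deep sequence need not be descending.

We show that a descending sequence in $D(X)$ is either deep or computes a descending sequence in $X$. We also show that deep sequences cannot exist when $\mathsf{SC}$ fails. The first step uses Ershov's idea of counting mind changes in a well-order.

**Lemma 4.1** ($\mathsf{RCA}_0$). *Let $y^s$ be finite sequences in a linear order $Y$, and let $k_s\ge1$ tend to infinity. Suppose that $y^s$ and $y^{s+1}$ share an initial segment of length $k_s$. Then there are a well-order $W$ and sequences $z^s$ in $Y\times W$, with first components $y^s$, such that*
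$$z^{s+1}{\restriction}k_s<_{\rm lex}z^s{\restriction}k_s\quad\text{for all }s.$$

*Proof.* Let $W$ consist of all pairs $(j,0)$ and all pairs $(k_s-1,s+1)$. Order it by increasing first coordinate and then by decreasing second coordinate. Since $k_s\to\infty$, the second coordinates that occur with a given $j$ are bounded. So $W$ is a well-order.

Let $w^s_j=(j,t)$ for the largest $t\le s$ with $(j,t)\in W$, and put $z^s_j=(y^s_j,w^s_j)$. We have $w^{s+1}_j<w^s_j$ for $j=k_s-1$, and $w^{s+1}_j=w^s_j$ for all other $j$. The claim follows. ∎

**Lemma 4.2** ($\mathsf{RCA}_0$). *If $D$ is a dilator and $X\preceq Y$ for some well-order $Y$, then $D(X)$ has no deep sequence.*

*Proof.* Suppose that $(\sigma_s(x^s))_s$ is deep. Then $(x^s)$ converges and $p(\sigma_s,\sigma_{s+1})\to\infty$. Let $(e_t)$ witness $X\preceq Y$. Put $y^s=e_t\circ x^s$ for the least $t\ge s$ such that $e_t$ is defined on all entries of $x^s$. Then $y^s$ fits $\sigma_s$, and $(y^s)$ converges. Hence
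$$k_s:=k\big(\sigma_s(y^s),\sigma_{s+1}(y^{s+1})\big)\to\infty.$$

Discard finitely many terms so that $k_s\ge1$, and apply Lemma 4.1. The entries of $y^s$ are distinct, so $z^s$ also fits $\sigma_s$. Since $k_s\le p(\sigma_s,\sigma_{s+1})$, (G1) shows that $(\sigma_s(z^s))_s$ is descending in $D(Y\times W)$. This is impossible, because $Y\times W$ is a well-order. ∎

The next lemma is in the spirit of the dichotomy for $\omega$-models in [5]. Here we need an argument inside a weak theory.

**Lemma 4.3** ($\mathsf{RCA}_0+\mathsf I\Sigma^0_2$). *Let $D$ be a dilator and $X$ a linear order. Suppose that $d_s=\sigma_s(x^s)$ is a descending sequence in $D(X)$ that is not deep. Then there are $k$ and $u$ such that the sequence $(x^s_k)_{s\ge u}$ is defined, weakly descending and not eventually constant.*

*Proof.* Write $k_s=k(d_s,d_{s+1})$ and $p_s=p(\sigma_s,\sigma_{s+1})$, so that $k_s\le p_s$. By the $\Pi^0_2$ least number principle, there is a least $k$ such that $k_s\le k$ for infinitely many $s$. After discarding finitely many terms, we have $k_s\ge k$ for all $s$, with equality infinitely often. In particular, $x^s{\restriction}k$ is a fixed tuple $a$.

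We claim that $p_s=k$ holds only finitely often. Suppose otherwise. Cut $\mathbb N$ into finite intervals by cutting after each $s$ with $p_s=k$. Let $Y$ consist of the entries of $a$, ordered as in $X$, with a copy of $\omega$ inserted in each of the $k+1$ gaps. This is a well-order.

For each interval $I$, consider the finite set of all entries of the $x^s$ with $s\in I$. Let $h_I$ embed this set into $Y$ by fixing the entries of $a$ and mapping the points in each gap onto an initial segment of the corresponding copy of $\omega$. Put $y^s=h_I\circ x^s$ for $s\in I$. Then $y^s$ fits $\sigma_s$.

If $s$ and $s+1$ lie in the same interval, then $\sigma_{s+1}(y^{s+1})<\sigma_s(y^s)$, because $h_I$ is an embedding. Otherwise $p_s=k$. In that case $d_{s+1}<d_s$ and (G1) give $\sigma_{s+1}\lhd\sigma_s$. Since $y^{s+1}{\restriction}k=a=y^s{\restriction}k$, the same inequality follows. So $D(Y)$ has a descending sequence. This contradiction proves the claim.

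Choose $u$ such that $p_s>k$ for all $s\ge u$. For these $s$ the entry $x^s_k$ is defined, and (G1) gives $x^{s+1}_k\le x^s_k$. The inequality is strict whenever $k_s=k$. ∎

**Lemma 4.4** ($\mathsf{RCA}_0+\mathsf I\Sigma^0_3$). *Let $T$ be a normal dilator, with $F_n$ as in Fact F. If $T(F_n)$ has no deep sequence, then $F_{n+1}$ is a well-order.*

*Proof.* Suppose that $F_{n+1}$ has a descending sequence. Let $Z$ be the join of this sequence, the order $\operatorname{Fix}(T)$, the family $(F_m)$, and the function $\xi_T(\sigma(x))\mapsto x$. The statement
$$\text{“$F_m$ has a $Z$-computable descending sequence”}$$
is $\Sigma^0_3$ in $m$, and it holds for $m=n+1$. Take the least $m$ for which it holds. Then $0<m\le n+1$.

Under $\xi_T^{-1}$, a $Z$-computable descending sequence in $F_m$ becomes a descending sequence $(\sigma_s(x^s))_s$ in $T(F_{m-1})\subseteq T(F_n)$, where $(x^s)$ is $Z$-computable. By hypothesis this sequence is not deep. Take $k$ and $u$ from Lemma 4.3. Deleting repetitions from $(x^s_k)_{s\ge u}$ gives a $Z$-computable descending sequence in $F_{m-1}$. This contradicts the minimality of $m$. ∎

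**Lemma 4.5** ($\mathsf{RCA}_0$). *For a dilator $D$ and a linear order $X$, let $U$ be the tree of all sequences $\langle d_0,\dots,d_{l-1}\rangle$ in $D(X)$ with $k(d_i,d_j)\ge i$ for $i\le j<l$. Then $D(X)$ has a deep sequence iff $U$ has a limit branch.*

*Proof.* Let $(t_s)$ be a limit branch. We may assume that all its nodes are nonempty. Let $d_s$ be the last entry of $t_s$. If $t_s(i)=t_{s+1}(i)=d$, then $k(d,d_s)\ge i$ and $k(d,d_{s+1})\ge i$. By (3) we get $k(d_s,d_{s+1})\ge i$. So $(d_s)$ is deep.

Conversely, let $(d_s)$ be deep. For $i\le k(d_s,d_s)$, put $t_s(i)=d_u$ for the least $u\le s$ with $k(d_u,d_s)\ge i$. By (3) we have $t_s\in U$. If $i\le k(d_s,d_{s+1})$, then (3) shows that $k(d_u,d_s)\ge i$ is equivalent to $k(d_u,d_{s+1})\ge i$. So $t_s(i)=t_{s+1}(i)$ for all these $i$, and $(t_s)$ converges. ∎

**Proof of Theorem A.** The forward implication is given by Propositions 3.2 and 3.4. For the converse, assume $\mathsf I\Sigma^0_3$ and $\mathsf{SC}\to\mathsf{LI}$, and let $T$ be a normal dilator. By Fact F and Lemma 4.4, it suffices to prove, for all $n$, the statement
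$$\psi(n):\quad T(F_n)\text{ has no deep sequence.}$$

Suppose that $\mathsf{SC}$ fails, so that $\mathbb Q\preceq Y$ for a well-order $Y$. Each $F_n$ embeds into $\mathbb Q$. Hence $F_n\preceq Y$, and Lemma 4.2 gives $\psi(n)$.

Suppose that $\mathsf{SC}$ holds, so that $\mathsf{LI}$ holds. The trees of Lemma 4.5 for the orders $F_n$ exist as a sequence, so we may use induction on $\psi$. Lemma 4.2 gives $\psi(n)$ whenever $F_n$ is a well-order. In particular $\psi(0)$ holds. If $\psi(n)$ holds, then $F_{n+1}$ is a well-order by Lemma 4.4, and $\psi(n+1)$ follows.

The last sentence of Theorem A follows because $\mathsf{LI}$ implies $\mathsf I\Sigma^0_3$, by Lemma 2.2. ∎

## 5. The scatteredness principle

**Proposition 5.1** ($\mathsf{RCA}_0$). *$Q$ is a dilator iff $\mathsf I\Sigma^0_2$ and $\mathsf{SC}$ hold.*

*Proof.* Assume $\mathsf I\Sigma^0_2$ and $\mathsf{SC}$, and let $X$ be a well-order. A descending sequence in $Q(X)$ would converge by Lemma 2.1, and so would witness $\mathbb Q\preceq X$. Hence $Q$ is a dilator.

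Conversely, assume that $Q$ is a dilator. Given $n$, let $P$ be the suborder of $\mathbb Q$ with field $[0,n)$. The map $x\mapsto\langle(i,x_i):i<n\rangle$ embeds $X^n$ into $Q(P\times X)$. So Fact U gives $\mathsf I\Sigma^0_2$.

Suppose that $\mathbb Q\preceq Y$ for a well-order $Y$. Restrict each partial embedding to the largest initial segment of $\mathbb N$ in its domain. This gives a convergent sequence $(y^s)$ in $Q(Y)$. Let $k_s$ be the length of the longest common initial segment of $y^s$ and $y^{s+1}$. After discarding finitely many terms, Lemma 4.1 yields a descending sequence in $Q(Y\times W)$, a contradiction. ∎

From now on we argue in the ordinary metatheory. We use two consequences of the limit lemma. A $Z$-computable tree has a $Z$-computable limit branch iff it has a $Z'$-computable branch. A $Z$-computable limit embedding yields a $Z'$-computable embedding.

The main point of the next lemma is that a copy of $\mathbb Q$ leaves enough room to descend without computing $\emptyset'$. We combine this with the usual Kleene–Post–Spector coding into columns. The set $H$ is needed only for Theorem B(3).

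**Lemma 5.2.** *Let $Z,H\subseteq\omega$ with $\emptyset'\not\le_TZ$. Let $X_0,X_1,\dots$ be $Z$-computable linear orders, not necessarily uniformly so, with embeddings $g_i:\mathbb Q\to X_i$. Then there is $\widehat Z\ge_TZ$ such that*

- *$\emptyset'\not\le_T\widehat Z$ and $H\le_T\widehat Z{}'$, and*
- *each $X_i$ has a $\widehat Z$-computable descending sequence.*

*Moreover, $\widehat Z$ is arithmetical in the join of $Z$, $H$, the sequence $(g_i)$ and a list of indices for the $X_i$.*

*Proof.* We build a family $G=(G_j)_{j\in\omega}$ of infinite sequences and put $\widehat Z=Z\oplus G$. A *finite family* is a family of finite sequences, almost all of them empty.

A *condition* is a triple $c=(n,\sigma,(q_i,r_i)_{i<n})$. Here $\sigma$ is a finite family, $q_i<r_i$ are rationals, and for $i<n$ the sequence $\sigma_{2i}$ ends with an element of $X_i$ that is at least $g_i(r_i)$.

A family $\tau$ of finite or infinite sequences *obeys* $c$ if each $\tau_j$ extends $\sigma_j$ and the following hold for $i<n$:

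- From the last entry of $\sigma_{2i}$ on, $\tau_{2i}$ descends in $X_i$ and stays at or above $g_i(q_i)$.
- All entries of $\tau_{2i+1}$ beyond $\sigma_{2i+1}$ equal $H(i)$.

For fixed $c$, the set of finite families that obey $c$ is $Z$-computable. We construct a sequence of conditions such that any family obeying one of them obeys all earlier ones. Start with the empty condition. Stage $e$ has two steps. In each step, $c=(n,\sigma,(q_i,r_i)_{i<n})$ denotes the current condition, and $m_i=(q_i+r_i)/2$.

*Step 1.* Put $c^+=(n,\sigma,(m_i,r_i)_{i<n})$. Suppose that some finite family $\tau$ obeys $c^+$ and satisfies $\Phi_e^{Z\oplus\tau}(x){\downarrow}\ne\emptyset'(x)$ for some $x$. Then pass to $(n,\tau,(q_i,m_i)_{i<n})$. This is a condition because $\tau$ obeys $c^+$. If there is no such $\tau$, pass to $c^+$.

In either case, no family $G$ that obeys the new condition satisfies $\Phi_e^{Z\oplus G}=\emptyset'$. This is clear in the first case. In the second case, if such a $G$ existed, $Z$ could compute $\emptyset'(x)$ by searching for a finite family $\tau$ that obeys $c^+$ and satisfies $\Phi_e^{Z\oplus\tau}(x){\downarrow}$.

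*Step 2.* For $i<n$, append $g_i(m_i)$ to $\sigma_{2i}$, replace $r_i$ by $m_i$, and append $H(i)$ to $\sigma_{2i+1}$. Then append $g_n(1)$ to $\sigma_{2n}$, put $(q_n,r_n)=(0,1)$, and increase $n$ by one.

The union $G$ of the finite families obeys all the conditions. So $\emptyset'\not\le_T\widehat Z$, and a tail of $G_{2i}$ descends in $X_i$. Also $\lim_sG_{2i+1}(s)=H(i)$, which gives $H\le_T\widehat Z{}'$. The construction is computable in the double jump of the given data. ∎

Let $H_k=\emptyset^{(\omega\cdot k)}$ and $Z_0=\emptyset$. Given $Z_j$, list all pairs of a $Z_j$-computable linear order and a $Z_j'$-computable embedding of $\mathbb Q$ into it. Such a list can be chosen arithmetical in $Z_j$. Apply Lemma 5.2 to this list, with $Z=Z_j$ and $H=H_{j+1}$, to obtain $Z_{j+1}$.

Inductively, $Z_j$ is arithmetical in $H_j$. So the chain $Z_0\le_TZ_1\le_T\cdots$ has the following properties.

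- **(Z1)** No $Z_j$ computes $\emptyset'$.
- **(Z2)** Every $Z_j$-computable linear order that admits a $Z_j$-computable limit embedding of $\mathbb Q$ has a $Z_{j+1}$-computable descending sequence.
- **(Z3)** $H_k\le_TZ_j'$ holds iff $k\le j$.

**Proof of Theorem C.** The equivalence is Proposition 5.1, and $\mathsf{ACA}_0$ proves both $\mathsf I\Sigma^0_2$ and $\mathsf{SC}$. By (Z1) and (Z2), the sets computable in some $Z_j$ form an $\omega$-model of $\mathsf{RCA}_0+\mathsf{SC}$ that omits $\emptyset'$.

Suppose that $\mathsf{SC}$ held in the $\omega$-model of computable sets. Apply Lemmas 2.2 and 3.3 in that model. Every $\Pi^0_4$ set would then have the form
$$\{n:T_n^+\text{ has no computable descending sequence}\}$$
for a computable sequence of trees. Such a set is $\Pi^0_3$, contradicting the arithmetical hierarchy theorem. ∎

## 6. Proof of Theorem B

### Part (1)

We use two known results. First, $\mathsf{WKL}_0+\mathsf I\Sigma^0_3$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_3$ (Hájek [9]). Second, $\mathsf{WKL}_0$ proves that every set lies in a countable coded $\omega$-model of $\mathsf{WKL}_0$ [13, Section VIII.2].

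Suppose that $\mathsf{RCA}_0+\mathsf I\Sigma^0_3$ does not prove $\forall Z\,\theta(Z)$, where $\theta$ is arithmetical. Take a model $\mathcal M$ of $\mathsf{WKL}_0+\mathsf I\Sigma^0_3$ with a set $Z$ such that $\neg\theta(Z)$. In $\mathcal M$, take a coded $\omega$-model $\mathcal W=(W_i)_i$ of $\mathsf{WKL}_0$ that contains $Z$.

For a sequence $(X_n)$ of linear orders in $\mathcal W$, the statement "$X_n$ is a well-order" holds in $\mathcal W$ iff no $W_i$ is the graph of a descending sequence in $X_n$. This is a $\Pi^0_3$-formula in $\mathcal M$. Hence $\mathcal W$ satisfies $\mathsf{WOI}$. By Fact F and induction on "$F_n$ is a well-order", it satisfies $\mathsf{FP}$. It also satisfies $\neg\theta(Z)$. So $\mathsf{WKL}_0+\mathsf{FP}$ does not prove $\forall Z\,\theta(Z)$.

Together with Proposition 3.2, this shows that the three theories have the same $\Pi^1_1$-consequences. Their first-order part is $\mathsf I\Sigma_3$, since any model of $\mathsf I\Sigma_3$ with its $\Delta_1$-definable sets satisfies $\mathsf{RCA}_0+\mathsf I\Sigma^0_3$. Finally, both $\Pi^1_1$-induction and $\mathsf{LI}$ imply $\mathsf I\Sigma_4$, which $\mathsf I\Sigma_3$ does not prove [10]. ∎

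### Nonstandard models from chains

Given any chain $Z_0\le_TZ_1\le_T\cdots$, take a proper elementary extension $(M,Z_0^*,Z_1^*,\dots)$ of the standard model of arithmetic with predicates for the $Z_j$. Let $\mathcal M$ have first-order part $M$. Let its sets be those that are computable, in the sense of $M$, from some $Z_j^*$ with $j\in\omega$. By elementarity, $\mathcal M\models\mathsf{RCA}_0+\mathsf I\Sigma^0_{<\omega}$.

**Lemma 6.1.** *Let $\theta(k,X)$ be arithmetical, with no further parameters. Suppose that, for all $j,k\in\omega$, there is a $Z_j$-computable $X$ with $\theta(k,X)$ iff $k\le j$. Then for nonstandard $a\in M$, induction on $n$ fails in $\mathcal M$ for the formula*
$$\neg\exists X\,\theta(\max(a-n,0),X).$$

*Proof.* For each standard $j$, the hypothesis is a first-order statement about $Z_j$, and so it transfers to $M$. Hence $\mathcal M\models\exists X\,\theta(k,X)$ holds exactly for standard $k$. The displayed formula therefore holds at $0$, is preserved under successors, and fails at $a$. ∎

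### Part (2)

Take a uniformly c.e. sequence of infinite sets $A_k$ with low join, such that no $A_k$ is computable in the join of the others. Such a sequence is given by the standard finite injury construction with Friedberg–Muchnik and lowness requirements [14, Chapter VII]. Form $\mathcal M$ from the chain $Z_j=A_0\oplus\dots\oplus A_j$.

Each $Z_j$ is low. So a $Z_j$-computable tree has a $Z_j$-computable limit branch iff it has a $\emptyset'$-computable branch. This transfers to $M$. Hence "$T_n$ has a limit branch" is equivalent in $\mathcal M$ to an arithmetical formula. So $\mathcal M$ satisfies $\mathsf{LI}$, and by Theorem A it satisfies $\mathsf{FP}$.

To refute $\mathsf{WOI}$ we use the familiar order built from Dekker's true stages (cf. [11]). Let $f$ be an injective computable enumeration of $A_k$, obtained uniformly in $k$. Let $\rho_s$ be the characteristic string of $\{f(0),\dots,f(s)\}$, cut off at length $f(s)+1$. Let $L_k$ be the order on stages $s$ induced by the KB order on the strings $\rho_s$. For $s<t$ we have
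$$t<_{L_k}s\iff f(u)>f(s)\text{ for all }u\in(s,t].$$
Indeed, if the right side holds, then $\rho_t$ properly extends $\rho_s$. If it fails, the strings first differ at $\min\{f(u):s<u\le t\}$, where $\rho_s$ has $0$ and $\rho_t$ has $1$.

Call $s$ *true* if $f(u)>f(s)$ for all $u>s$. The true stages form an $A_k$-computable descending sequence in $L_k$. Conversely, every term of a descending sequence is true, since numerically arbitrarily large terms follow it. For true $s$, the string $\rho_s$ is an initial segment of $A_k$. So every descending sequence computes $A_k$.

Thus $L_k$ has a $Z_j$-computable descending sequence iff $k\le j$. By Lemma 6.1, $\mathsf{WOI}$ fails in $\mathcal M$. ∎

### Part (3)

Form $\mathcal M$ from the chain of Section 5. Properties (Z1) and (Z2) transfer to $M$, so $\mathcal M\models\neg\mathsf{ACA}_0+\mathsf{SC}$.

The sets $H_k$ are uniformly $\Pi^0_2$-singletons [12, Section II.4]. Adding least witnesses, we obtain a computable sequence of trees $T_k$ such that $T_k$ has a unique branch, which is Turing equivalent to $H_k$. By (Z3), $T_k$ has a $Z_j$-computable limit branch iff $k\le j$.

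By Lemma 6.1, $\mathsf{LI}$ fails in $\mathcal M$. Since $\mathsf{SC}$ holds, Theorem A shows that $\mathsf{FP}$ fails in $\mathcal M$. ∎
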